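\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\LJ}{LJ}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title[The Lefschetz operator modulo $\ell$]{The Lefschetz operator on the Lubin--Tate tower and the mod-$\ell$ Langlands correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

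\begin{abstract}
Fix a $p$-adic field $F$ and a prime $\ell\neq p$. Dat defined a Lefschetz operator on the mod-$\ell$ cohomology complex of the Lubin--Tate tower, and proposed that it realizes the nilpotent part of Vign\'eras' local Langlands correspondence. We show that it does not.

When the residue cardinality of $F$ has order $e\geq 3$ modulo $\ell$, and $n>2$ is congruent to $2$ modulo $e$, we construct an irreducible representation $\pi$ of $GL_n(F)$ whose parameter has Jordan type $(n-2,2)$. The cohomology attached to $\pi$ has the expected dimension $n$ and lies in even degrees, but the Lefschetz operator on it has Jordan type $(n-2,1,1)$. The obstruction is visible in the Betti numbers, so it cannot be removed by changing the operator or passing to a subquotient. Such examples exist for every $F$ and every $n\geq 5$.
\end{abstract}

\maketitle

\section{The Lefschetz operator}

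\subsection{Main results}
Fix a $p$-adic field $F$, with uniformizer $\varpi$ and residue cardinality $q$, and write $G:=GL_n(F)$. Our coefficient field is $k:=\overline{\FF}_\ell$ with $\ell\neq p$, and $e$ denotes the order of $q$ in $k^\times$. Representations are smooth and defined over $k$.

The correspondence of Vign\'eras \cite{vig01} attaches to an irreducible representation $\pi$ of $G$ a pair $(\sigma(\pi),N(\pi))$, where $\sigma(\pi)$ is a semisimple $n$-dimensional representation of the Weil group $W_F$ and $N(\pi)$ is a nilpotent operator on it. We use the Zelevinsky normalization, in which $N(\pi)$ is regular for a character and zero for a generic representation. We need one property of this normalization (\cite[\S V]{vig98}, \cite[\S 9]{ms}):
\begin{equation}\label{eq:jordan}
\parbox{0.85\textwidth}{the Jordan type of $N(\pi)$ is conjugate to the partition formed by the orders of the successive highest derivatives of $\pi$.}
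\end{equation}

Let $C$ be a completed algebraic closure of $F$, and let $\cM$ be the Lubin--Tate space of height $n$ and infinite level over $C$. The period map of Gross and Hopkins \cite{gh} makes $\cM$ a $G$-torsor over $X:=\PP^{n-1}_C$. The compactly supported cohomology $R\Gamma_c(\cM)$, with coefficients in $k$, is a complex of representations of $G$, and we put
$$R^*_\pi:=\Ext^*_G(R\Gamma_c(\cM),\pi).$$
This graded space has an action of $D^\times\times W_F$, where $D$ is the division algebra over $F$ of invariant $1/n$. By \cite{datLT} its Euler characteristic is, up to sign and twist, $\LJ(\pi)\otimes\sigma(\pi)$. Here $\LJ$ is the Langlands--Jacquet map on Grothendieck groups \cite{datJL}. It kills representations induced from proper parabolic subgroups, and sends a character of $G$ to a character of $D^\times$, up to sign.

The Euler characteristic contains no information about $N(\pi)$. To recover it, Dat \cite{datLef} introduced the Lefschetz operator $L:R^*_\pi\to R^{*+2}_\pi(1)$, which is induced by the hyperplane class of $X$.

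\begin{conj}[\cite{datLef}]\label{conj:dat}
For every irreducible $\pi$, the pair $(R^*_\pi,L)$, with its even and odd parts counted with opposite signs, equals $\LJ(\pi)\otimes(\sigma(\pi),N(\pi))$ up to sign and twist.
\end{conj}

The equality is meant in a Grothendieck group that records the sizes of Jordan blocks, and these sizes are all that we will use. The analogous statement over $\overline{\QQ}_\ell$ is proved in \cite{datLef}. Over $k$, supercuspidal representations are treated in \cite{datLT}, and unipotent representations with $e=n$ in \cite{datReg}. For $e=1$ and $\ell>n$, the paper \cite{datLim} shows how to extract the correspondence for unipotent representations from the same cohomology.

One might hope that, even where the formula of Conjecture~\ref{conj:dat} needs adjusting, the parameter can be recovered by discarding part of $R^*_\pi$ or by modifying $L$. Our main result rules this out as well.

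\begin{thm}\label{thm:intro}
Suppose $e\geq 3$, $n>2$, and $n\equiv 2 \pmod e$. There is an irreducible representation $\pi$ of $G$ such that:
\begin{enumerate}
\item $\LJ(\pi)$ is a character, up to sign;
\item $N(\pi)$ has Jordan type $(n-2,2)$;
\item $\sum_i \dim R^{-i}_\pi\, t^i=2t^2+(t^4+t^6+\cdots+t^{2n-6})+2t^{2n-4}$;
\item $L$ has Jordan type $(n-2,1,1)$ on $R^*_\pi$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:intro}
Conjecture~\ref{conj:dat} is false. In fact, for $\pi$ as in Theorem~\ref{thm:intro}, no graded subquotient of $R^*_\pi$ has an endomorphism of degree $2$ that is conjugate to a nonempty direct sum of copies of $N(\pi)$.

For every $F$ and every $n\geq 5$ this happens for some $\ell$. For every $F$ and every $\ell\nmid q(q^2-1)$ it happens for infinitely many $n$.
\end{cor}

For instance, take $GL_5(\QQ_2)$ and $\ell=7$. The nonzero Betti numbers are $2,1,2$, in three consecutive even degrees. An operator of degree $2$ on such a space has at least three Jordan blocks, whereas $N(\pi)$ has type $(3,2)$.

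The representation $\pi$ comes from a coincidence modulo $\ell$. A function on $F^n-\{0\}$ that is homogeneous of degree $-n$ is also homogeneous of degree $-2$. It can therefore be integrated both over $\PP^{n-1}(F)$ and over projective lines, and the resulting Radon transforms cut $\pi$ out of a degenerate principal series (Section~\ref{sec:rep}). To compute its cohomology, we describe the quotient of $\cM$ by a maximal parabolic subgroup by means of a projective bundle (Section~\ref{sec:dps}).

We use the sheaves on $X$ that Scholze attaches to representations of $G$ \cite{schLT}. Parabolic quotients of $\cM$ were studied earlier, with mod-$p$ coefficients, by Ludwig \cite{lud} and Johansson--Ludwig \cite{jl}. The stratification in Subsection~\ref{sub:tuples} is analogous to the one behind the computation of Schneider and Stuhler for Drinfeld's space \cite{ss}.

\subsection{Further questions}
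Our argument says nothing when $e\leq 2$, or when $n\not\equiv 2\pmod e$. In particular it says nothing for $n\leq 4$. Proposition~\ref{prop:bundle} applies to every maximal parabolic subgroup, so the other residue classes of $n$ can be approached through Radon transforms on larger Grassmannians.

We do not propose a replacement for Conjecture~\ref{conj:dat}. In our examples the Jordan type of $L$ lies below that of $N(\pi)$ in the dominance order. It would be interesting to know whether this always holds when $R^*_\pi$ has dimension $n$.

\section{Degenerate principal series and Radon transforms}\label{sec:rep}

From now until Section~\ref{sec:app} we assume that
$$e\geq 3,\qquad n>2,\qquad n\equiv 2\pmod e.$$
In particular $n\geq 5$. We regard the absolute value $\nu=|\cdot|$ of $F$ as a $k$-valued character, of order $e$, and we fix a square root of $q$ in $k$.

Put $V:=F^n$. For $1\leq a<n$ and $s\in\ZZ/e\ZZ$, let $I_a(s)$ be the space of locally constant functions $f$ on the set of linearly independent tuples $\mathbf v=(v_1,\dots,v_a)$ in $V$ such that
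$$f(\mathbf v g)=|\det g|^{-s}f(\mathbf v),\qquad g\in GL_a(F).$$
The group $G$ acts by $(\gamma f)(\mathbf v)=f(\gamma^{-1}\mathbf v)$. Thus $I_a(s)$ is the unnormalized induction of $|\det|^s\otimes 1$ from the standard parabolic subgroup of type $(a,n-a)$.

\subsection{Derivatives and Jacquet modules}
A \emph{product of type $(a,b)$} is a representation of $GL_{a+b}(F)$ parabolically induced from a character of $GL_a(F)\times GL_b(F)$. We count constituents with multiplicity. The derivative functors $J\mapsto J^{(j)}$ of \cite{bz} are exact over $k$, and the Leibniz rule and the geometric lemma continue to hold (\cite[II.2, III.1]{vig96}). Products of type $(1,b)$ are studied in detail in \cite{sv}; we include the short arguments that we need.

\begin{lemma}\label{lem:der}
Let $J$ be a product of type $(a,b)$, with $a,b\geq 1$.
\begin{enumerate}
\item $J^{(j)}=0$ for $j\geq 3$, and $J^{(2)}$ is a product of type $(a-1,b-1)$.
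\item A constituent of $J$ is a character if and only if its second derivative is zero.
\item If $a=1$, exactly one constituent of $J$ is not a character.
\end{enumerate}
\end{lemma}
\begin{proof}
The first derivative of a character is a character, and its higher derivatives vanish. The Leibniz rule now gives (1).

If all derivatives of order at least $2$ of a representation vanish, then the unipotent radical of the mirabolic subgroup acts trivially on it. The conjugates of this radical generate $SL_{a+b}(F)$, which proves (2).

When $a=1$ the space $J^{(2)}$ is one-dimensional, so (3) follows from (2).
\end{proof}

\begin{lemma}\label{lem:char}
A product of type $(1,b)$ has at most two characters among its constituents. Each of $I_1(0)$, $I_1(2)$, and $I_2(1)$ has at most one.
\end{lemma}
\begin{proof}
The normalized Jacquet module of a character of $GL_m(F)$, taken along the Borel subgroup, is a word $(\mu,\mu\nu,\dots,\mu\nu^{m-1})$ in characters of $F^\times$. Call such a word a progression. By the geometric lemma, the constituents of the Jacquet module of a product of type $(a,b)$ are the shuffles of two progressions, of lengths $a$ and $b$. So it is enough to count the shuffles that are themselves progressions.

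Suppose $a\leq 2$. Since $\nu$ has order at least $3$, the letters of the second word must be adjacent in such a shuffle. For $a=1$ this leaves two possibilities.

Write $i\in\ZZ/e\ZZ$ for $\nu^{i-(n-1)/2}$. The two words for $I_a(s)$ are $(s,\dots,s+a-1)$ and $(a,\dots,n-1)$. The word $(s,1,\dots,n-1)$ is a progression only for $s=0$, and $(1,\dots,n-1,s)$ only for $s=2$. For $I_2(1)$ the candidates are
$$(1,2,2,\dots,n-1),\qquad (1,2,\dots,n-1,2),\qquad (2,\dots,n-1,1,2),$$
and only the middle one is a progression.
\end{proof}

\subsection{Radon transforms}
Haar measures take values in $k$, and $\cO_F$ has volume $1$. Let $\phi$ be a locally constant function on $F^m-\{0\}$ with $\phi(\lambda x)=|\lambda|^{-m}\phi(x)$. We write $\oint\phi$ for its integral over a compact open fundamental domain for $\varpi^{\ZZ}$. This is independent of the domain, and
$$\oint\phi\circ g=|\det g|^{-1}\oint\phi,\qquad g\in GL_m(F).$$
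The functional $\oint$ is nonzero. Indeed, it takes the value $(1-q^{-1})q^{1-m}$ on the function equal to $|x_1|^{-m}$ when $x_2,\dots,x_m\in\varpi x_1\cO_F$, and to zero otherwise.

Since $I_1(2)=I_1(n)$, integration over $V$ gives an exact sequence
\begin{equation}\label{eq:A}
0\to A\to I_1(2)\xrightarrow{\ \oint\ }|\det|\to 0,
\end{equation}
which defines $A$. Lemmas~\ref{lem:der} and \ref{lem:char} show that $A$, and the quotient of $I_1(0)$ by the constants, are irreducible and are not characters.

Put $I:=I_2(1)$. We define maps $\cR:I_1(2)\to I$ and $\cS:I\to I_1(0)\otimes|\det|$ by
$$\cR\phi(v,w):=\oint_{F^2}\phi(xv+yw)\,dx\,dy,\qquad \cS f(v):=\oint_{V/Fv}f(v,w)\,dw.$$
In the second formula, $dw$ is the quotient of the measure on $V$ by the measure $dx$ on $\{xv:x\in F\}$. The integral makes sense because $w\mapsto f(v,w)$ is homogeneous of degree $-1\equiv-(n-1)$. Replacing $v$ by $\lambda v$ multiplies $f$ by $|\lambda|^{-1}$ and $dw$ by $|\lambda|$, so $\cS f$ is homogeneous of degree $0$. Both maps are $G$-equivariant.

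\begin{lemma}\label{lem:radon}
The function $\cS\cR\phi$ is constant, with value $(1-q^{-1})\oint\phi$. The map $\cR$ is injective, and $\cS$ is surjective.
\end{lemma}
\begin{proof}
Fix $v\neq 0$, and suppose first that $\phi(v)=0$. Then $\phi$ vanishes on a conical neighborhood of $v$, and
$$\cR\phi(v,w)=\int_{\cO_F^\times}\int_F\phi(xv+yw)\,dx\,dy=(1-q^{-1})\int_F\phi(xv+w)\,dx.$$
Integrating over $w$ proves the formula for $\cS\cR\phi(v)$ in this case. Hence there is a constant $c$ with
$$\cS\cR\phi(v)-(1-q^{-1})\oint\phi=c\,\phi(v)\qquad\text{for all }\phi.$$
Choose $\gamma\in SL_n(F)$ with $\gamma v=\varpi v$. Replacing $\phi$ by $\gamma\phi$ preserves the left side and multiplies the right side by $q^{-2}\neq 1$. Therefore $c=0$.

It follows that $\ker\cR\subset A$. If $\ker\cR\neq 0$, then $\ker\cR=A$, and $I$ has a nonzero vector fixed by $SL_n(F)$. This group is transitive on independent pairs, so that vector is a nonzero constant function. Such a function does not have the required homogeneity. Thus $\cR$ is injective.

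The image of $\cS$ contains the constants, so it remains to find a nonconstant function in it. Take $f$ and $v$ with $\cS f(v)\neq 0$. After cutting up $f$ along a fine partition of the Grassmannian, we may suppose that $f$ is supported on planes very close to a single plane. Some line $Fv'$ lies in none of these planes, and then $\cS f(v')=0$.
\end{proof}

\subsection{The representation $\pi$}
We identify $A$ with its image under $\cR$, and put
$$B:=\ker\cS,\qquad \tau:=B/A,\qquad \pi:=\tau^\vee.$$

\begin{prop}\label{prop:pi}
The representation $\tau$ is irreducible and is not a character. Moreover, $\LJ(\pi)$ is a character up to sign, and $N(\pi)$ has Jordan type $(n-2,2)$.
\end{prop}
\begin{proof}
In the Grothendieck group we have
\begin{equation}\label{eq:groth}
[\tau]=[I]-[I_1(0)\otimes|\det|]-[I_1(2)]+[\,|\det|\,].
\end{equation}
The derivative $I^{(2)}$ is a product of type $(1,n-3)$, so its length is at most $3$. Consequently $I$ has at most three constituents that are not characters. Two of them occur in $A$ and $I/B$, and $I/B$ also accounts for the only character in $I$. Thus $\tau$ has length at most one. By \eqref{eq:groth}, $\tau^{(2)}$ is infinite-dimensional, which proves the first assertion.

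Now take contragredients in \eqref{eq:groth}. The first three terms on the right are induced, and the statement about $\LJ(\pi)$ follows. Next, $\pi^{(j)}=0$ for $j\geq3$, and $[\pi^{(2)}]$ is the class of a product of type $(1,n-3)$ minus two characters. So the highest derivative of $\pi^{(2)}$ also has order $2$, and it is a character of $GL_{n-4}(F)$. The successive highest derivatives of $\pi$ therefore have orders $2,2,1,\dots,1$, and we apply \eqref{eq:jordan}.
\end{proof}

\section{Sheaves on the period space}\label{sec:sheaves}

We work with the \'etale cohomology of diamonds \cite{schD}, over $C$ and with coefficients in $k$, and we trivialize Tate twists.

Let $H=GL_a(F)$. If $H$ acts on the right on a space $T$, it acts on cohomology by pullback, and $R\Gamma_c(T)$ is an object of the derived category of smooth representations (\cite[V.1]{fs}). We write $(-)_{hH}$ for derived coinvariants in that category, and $H_i(H,-)$ for the corresponding homology groups. These vanish on a representation on which a central element acts by a scalar other than $1$.

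Suppose that $T\to S$ is an $H$-torsor, with $S$ a spatial diamond that is proper and of finite dimension over $C$. For a representation $\rho$ of $H$, let $\cF_\rho$ be the sheaf on $S$ of locally constant functions $f:T\to\rho$ with $f(tg)=g^{-1}f(t)$.

\begin{lemma}\label{lem:descent}
There is an isomorphism $R\Gamma(S,\cF_\rho)\cong(R\Gamma_c(T)\otimes\rho)_{hH}$, natural in $\rho$ and compatible with cup product by classes on $S$.
\end{lemma}
\begin{proof}
The direct image with proper support of $k$ along $T\to S$ is $\cF_{C_c^\infty(H)}$. This gives the isomorphism for $\rho=C_c^\infty(H)$, compatibly with the second action of $H$ and with cup products. Both sides are exact functors of $\rho$ that commute with direct sums, and $S$ has finite cohomological dimension. The general case follows by resolving $\rho$ by sums of copies of $C_c^\infty(H)$.
\end{proof}

For the torsor $\cM\to X$ we abbreviate
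$$H^i(\rho):=H^i(X,\cF_\rho),\qquad P(\rho):=\sum_i\dim H^i(\rho)\,t^i.$$
Then $H^*(\rho)$ is a module over $H^*(X)=k[h]/(h^n)$, where $h$ is the hyperplane class. Since $\Hom_G(-,\rho^\vee)$ is the linear dual of $(-\otimes\rho)_G$, Lemma~\ref{lem:descent} gives
\begin{equation}\label{eq:dual}
R^{-i}_{\rho^\vee}\cong H^i(\rho)^*,
\end{equation}
and $L$ is the transpose of multiplication by $h$.

We will use Strauch's description of the connected components of the tower \cite{str}. For the principal congruence subgroups $K_m$ there are compatible bijections $\pi_0(\cM/K_m)\cong F^\times/\det K_m$, and $G$ acts on this system through the determinant. In particular the part $\cM^0$ of $\cM$ lying over $\cO_F^\times$ is a torsor over $X$ under $G^0:=\det^{-1}(\cO_F^\times)$. So $\cF_\rho$ depends only on $\rho|_{G^0}$, and we will ignore twists by $|\det|$ when taking cohomology.

\begin{lemma}\label{lem:ends}
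We have $H^i(\rho)=0$ for $i>2n-2$. If $\rho$ has finite length and none of its constituents is a character, then $H^0(\rho)=H^{2n-2}(\rho)=0$.
\end{lemma}
\begin{proof}
The spaces $\cM/K_m$ are smooth of dimension $n-1$. Hence $H^j_c(\cM)=\varinjlim H^j_c(\cM/K_m)$ vanishes for $j>2n-2$, and the trace maps on the components show that $SL_n(F)$ acts trivially on $H_c^{2n-2}(\cM)$. Lemma~\ref{lem:descent} gives the first assertion, together with
$$H^{2n-2}(\rho)\cong\big(H_c^{2n-2}(\cM)\otimes\rho\big)_G.$$
This is zero when $\rho$ has no coinvariants under $SL_n(F)$.

For $H^0$, note that the groups $K_m$ with $m\geq 1$ are pro-$p$. So the restriction of $\rho$ to $K_0=GL_n(\cO_F)$ is a direct sum of representations, each trivial on some $K_m$. The pullback of $\cF_\rho$ to the connected space $\cM^0/K_0$ is then a direct sum of local systems. A section has only finitely many nonzero components at one point, and hence everywhere. It follows that an element of $H^0(\rho)$, viewed as a function $\cM^0\to\rho$, factors through $\pi_0(\cM^0/K_m)$ for some $m$. Its values are therefore fixed by $SL_n(F)$, and so they are zero.
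\end{proof}

\section{Cohomology of degenerate principal series}\label{sec:dps}

\subsection{A projective bundle}
We recall the description of $\cM$ in terms of the Fargues--Fontaine curve (\cite{ff}, \cite[Lectures 23--24]{sw}). Let $\cE=\cO(1/n)$ be the stable bundle of rank $n$ and degree $1$, and let $E\cong C^n$ be its fiber at the point $\infty$ defined by $C$. Then $X$ is the space of hyperplanes in $E$. For $x\in X$, the sections of $\cE$ whose value at $\infty$ lies in $x$ form an $n$-dimensional $F$-vector space. These spaces make up an $F$-local system $\VV$ on $X$, and $\cM$ is the torsor of isomorphisms $V\to\VV$.

Let $\BB$ be the Banach--Colmez space of global sections of $\cE$. It is a perfectoid open unit disc (\cite[Prop.~II.2.5]{fs}), so $R\Gamma_c(\BB)\cong k[-2]$.

\begin{lemma}\label{lem:indep}
Let $a<n$. Over any geometric point, sections $s_1,\dots,s_a$ of $\cE$ are linearly independent over $F$ if and only if their values at $\infty$ are linearly independent.
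\end{lemma}
\begin{proof}
Suppose the sections are independent over $F$. Let $\cG$ be the saturation of the subsheaf that they generate, and let $r\leq a$ be its rank. Stability of $\cE$ gives $\deg\cG<r/n<1$. Some $r$ of the sections define an injection $\cO^r\to\cG$, which must be an isomorphism because $\deg\cG\leq 0$. Since $H^0(\cO)=F$, we get $r=a$. Thus the $s_i$ are a basis of a subbundle of $\cE$. The converse is clear.
\end{proof}

Let $Y_a\subset\BB^a$ be the open locus where these conditions hold, with its right action of $GL_a(F)$. We define
$$Q^*_a(s):=H^*\Big(\big(R\Gamma_c(Y_a)\otimes|\det|^s\big)_{hGL_a(F)}\Big).$$

\begin{prop}\label{prop:bundle}
There is a graded map $Q^*_a(s)\to H^*(I_a(s))$ that induces an isomorphism
$$\bigoplus_{j=0}^{n-a-1}Q_a^{*-2j}(s)\xrightarrow{\ \sim\ }H^*(I_a(s)),\qquad (z_j)_j\mapsto\sum_jh^jz_j.$$
\end{prop}
\begin{proof}
Let $T_a\subset X\times Y_a$ be the closed subspace of pairs $(x,(s_i))$ such that each $s_i(\infty)$ lies in $x$. It is the space of independent $a$-tuples in $\VV$. It is therefore a $GL_a(F)$-torsor over the Grassmannian $X_a$ of $\VV$, which is the quotient of $\cM$ by a parabolic subgroup of type $(a,n-a)$.

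The map $X_a\to X$ is proper with profinite fibers. It has no higher direct images, and by the definition of $I_a(s)$ it sends the sheaf on $X_a$ attached to $|\det|^s$ to $\cF_{I_a(s)}$. Lemma~\ref{lem:descent}, applied to $T_a\to X_a$, now gives
$$R\Gamma(X,\cF_{I_a(s)})\cong\big(R\Gamma_c(T_a)\otimes|\det|^s\big)_{hGL_a(F)},$$
compatibly with $h$.

The other projection $g:T_a\to Y_a$ is proper. By Lemma~\ref{lem:indep}, its geometric fibers are linear subspaces of $X$ of dimension $n-a-1$. Proper base change shows that the classes $1,h,\dots,h^{n-a-1}$ define an isomorphism $\bigoplus_jk[-2j]\to Rg_*k$. This isomorphism is $GL_a(F)$-equivariant, because $h$ is pulled back along the invariant map $T_a\to X$. Apply $R\Gamma_c(Y_a,-)$, twist, and take derived coinvariants.
\end{proof}

\subsection{Spaces of independent sections}\label{sub:tuples}

\begin{prop}\label{prop:Q}
The Poincar\'e polynomials of $Q^*_1(0)$, $Q^*_1(2)$, and $Q^*_2(1)$ are
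$$1+t,\qquad t+t^2,\qquad t+2t^2+t^3,$$
respectively.
\end{prop}
\begin{proof}
We have $Y_1=\BB-\{0\}$. Its compactly supported cohomology is the trivial character of $F^\times$ in degree $1$, and the character $\chi:=H^2_c(\BB)$ in degree $2$.

We first identify $\chi$. By \eqref{eq:A} and Lemma~\ref{lem:ends}, $H^{2n-2}(I_1(2))$ surjects onto $H^{2n-2}(X)$. Proposition~\ref{prop:bundle} then shows that $Q_1^2(2)=(\chi\nu^2)_{F^\times}$ is nonzero. Hence $\chi=\nu^{-2}$.

Since $\ell\nmid q-1$, the groups $H_i(F^\times,k)$ have dimension $1$ for $i=0,1$ and vanish otherwise. For $s=0$ only $H^1_c(Y_1)$ contributes, and for $s=2$ only $H^2_c(Y_1)$ does. This gives the first two polynomials.

For the third, write $\BB^2=Y_2\sqcup Z\sqcup\{0\}$, where $Z$ consists of the pairs spanning an $F$-line. For a nonzero row vector $u\in F^2$, let $i_u:Y_1\to Z$ be the map $s\mapsto su$. These maps exhibit $Z$ as a locally trivial fibration over $\PP^1(F)$ with fiber $Y_1$. Thus $Z$ has compactly supported cohomology only in degrees $1$ and $2$.

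After twisting by $|\det|$, the center $F^\times$ of $H=GL_2(F)$ acts on the relevant groups as follows:
$$
\begin{array}{c|c|c|c}
H^0(\{0\})&H^1_c(Z)&H^2_c(Z)&H^4_c(\BB^2)\\\hline
\nu^2&\nu^2&1&\nu^{-2}
\end{array}
$$
Because $e\geq 3$, only the third group can have nonzero homology. The excision triangles give
$$Q^i_2(1)\cong H_{3-i}(H,M),\qquad M:=H^2_c(Z)\otimes|\det|.$$

To a class $c\in H^2_c(Z)$ we attach the function $\phi_c(u):=i_u^*c\in H^2_c(Y_1)\cong k$. This identifies $H^2_c(Z)$ with the space of locally constant functions on $F^2-\{0\}$ satisfying $\phi(\lambda u)=\chi(\lambda)\phi(u)=|\lambda|^{-2}\phi(u)$, on which $H$ acts by right translation. The pairing $(\phi,\psi)\mapsto\oint\phi\psi$ therefore identifies $M^\vee$ with $C^\infty(\PP^1(F),k)$. Let $T$ be the diagonal torus of $H$. By Frobenius reciprocity and exactness of the Jacquet functor,
$$H_i(H,M)^*\cong\Ext^i_H(k,M^\vee)\cong\Ext^i_T(k,k).$$
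Finally, $T$ is the product of $\ZZ^2$ and a profinite group of order prime to $\ell$. So these groups have dimensions $1,2,1$ for $i=0,1,2$, and vanish otherwise.
\end{proof}

Put $[m]:=1+t^2+\cdots+t^{2m-2}$. The two propositions combine to give the following.

\begin{cor}\label{cor:P}
We have
\begin{gather*}
P(I_1(0))=(1+t)[n-1],\qquad P(I_1(2))=(t+t^2)[n-1],\\
P(I)=(t+2t^2+t^3)[n-2].
\end{gather*}
\end{cor}

\section{The main theorem}\label{sec:main}

\begin{thm}\label{thm:main}
We have $P(\tau)=t^2+t^2[n-2]+t^{2n-4}$. Moreover, $h^{n-3}$ is nonzero on $H^2(\tau)$.
\end{thm}

To prove this we must find the ranks of the maps induced by $\cR$ and $\cS$ on cohomology. Lemma~\ref{lem:ends} controls them in the extreme degrees, and multiplication by $h$ carries that information to the other degrees.

\begin{lemma}\label{lem:A}
The map $H^{2j}(I_1(2))\to H^{2j}(X)$ induced by $\oint$ is bijective for $1\leq j\leq n-1$. Consequently $P(A)=t+t[n-1]$.
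\end{lemma}
\begin{proof}
Let $w$ generate $Q^2_1(2)$. By Proposition~\ref{prop:bundle}, $H^{2j}(I_1(2))$ is the line spanned by $h^{j-1}w$. The map is surjective for $j=n-1$, since $H^{2n-1}(A)=0$. So $h^{n-2}w$ has nonzero image, and therefore so does each $h^{j-1}w$.

In the long exact sequence of \eqref{eq:A}, what remains is the odd part of $H^*(I_1(2))$, together with $H^0(X)$ shifted into degree $1$.
\end{proof}

\begin{lemma}\label{lem:H1}
The map $H^1(A)\to H^1(I)$ is surjective.
\end{lemma}
\begin{proof}
The source has dimension $2$ and the target has dimension $1$. The kernel is a quotient of $H^0(I/A)$. Since $I/A$ has only one character among its constituents, Lemma~\ref{lem:ends} gives $\dim H^0(I/A)\leq 1$.
\end{proof}

\begin{lemma}\label{lem:S}
The map $\cS_*:H^i(I)\to H^i(I_1(0))$ is zero for $i\leq 1$ and surjective for $i\geq 2$. Consequently
$$P(B)=t+t^2+(t+t^2)[n-2].$$
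\end{lemma}
\begin{proof}
The target is a line for $0\leq i\leq 2n-3$, and is zero otherwise. We have $H^0(I)=0$. The map is zero on $H^1(I)$ by Lemma~\ref{lem:H1}, because $\cS$ kills $A$.

Let $i=2j$ with $1\leq j\leq n-2$. By Lemma~\ref{lem:radon}, $\cS_*\cR_*$ is a nonzero multiple of the composite
$$H^{2j}(I_1(2))\to H^{2j}(X)\to H^{2j}(I_1(0)),$$
where the second arrow comes from the inclusion of the constants. The first arrow is bijective by Lemma~\ref{lem:A}. The second is injective in degree $0$, so it sends $h^j$ to $h^j$ times a generator of $Q_1^0(0)$. This is nonzero by Proposition~\ref{prop:bundle}. Thus $\cS_*$ is surjective in these degrees.

For odd degrees, let $y$ generate $Q_2^3(1)$, so that $h^{n-3}y$ spans $H^{2n-3}(I)$. The constituents of $B$ are $A$ and $\tau$, and hence $H^{2n-2}(B)=0$ by Lemma~\ref{lem:ends}. Therefore $\cS_*$ is surjective in degree $2n-3$, that is, $\cS_*(h^{n-3}y)\neq 0$. It follows that $\cS_*(h^jy)\neq 0$ for $0\leq j\leq n-3$, which gives surjectivity in degrees $3,5,\dots,2n-3$.

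By Corollary~\ref{cor:P}, the kernel of $\cS_*$ has Poincar\'e polynomial $(t+t^2)[n-2]$, and its cokernel has Poincar\'e polynomial $1+t$. The formula for $P(B)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the long exact sequence of $0\to A\to B\to\tau\to 0$. We claim that $H^i(A)\to H^i(B)$ is bijective for every odd $i\leq 2n-5$.

For $i=1$, both spaces have dimension $2$, and the map is injective because $H^0(\tau)=0$. For $i=2j+1$ with $1\leq j\leq n-3$, both spaces are lines. By Lemma~\ref{lem:H1} there is an $x\in H^1(A)$ whose image generates $H^1(I)=Q^1_2(1)$. Proposition~\ref{prop:bundle} shows that $h^jx$ has nonzero image in $H^{2j+1}(I)$. It therefore has nonzero image in $H^{2j+1}(B)$, which proves the claim.

The only other cohomology of $A$ is a line in degree $2n-3$, where $B$ has none. So $H^*(\tau)$ lies in even degrees. It contains the even part of $H^*(B)$, and the quotient is a line in degree $2n-4$. This is the stated formula for $P(\tau)$.

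Finally, $\cS_*$ has nonzero kernel on the two-dimensional space $H^2(I)=Q_2^2(1)$. Choose $z\in H^2(B)$ with nonzero image there. By Proposition~\ref{prop:bundle}, $h^{n-3}z$ has nonzero image in $H^{2n-4}(I)$. So $h^{n-3}z$ is nonzero in $H^{2n-4}(B)$, and hence in $H^{2n-4}(\tau)$.
\end{proof}

\section{Application to Dat's conjecture}\label{sec:app}

We need one elementary observation.

\begin{lemma}\label{lem:blocks}
Let $n\geq 5$, and let $R^*$ be a graded vector space with the dimensions given in Theorem~\ref{thm:intro}(3). Then every endomorphism of $R^*$ of degree $2$ has at least three Jordan blocks.
\end{lemma}
\begin{proof}
The endomorphism kills the two-dimensional space $R^{-2}$. It also maps the two-dimensional space $R^{4-2n}$ to the line $R^{6-2n}$. So its kernel has dimension at least $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Parts (1) and (2) are Proposition~\ref{prop:pi}. Part (3) follows from Theorem~\ref{thm:main} and \eqref{eq:dual}, which also show that $L^{n-3}\neq 0$. Thus $L$ has a Jordan block of size at least $n-2$. It acts on a space of dimension $n$, and it has at least three blocks by Lemma~\ref{lem:blocks}. Its type is therefore $(n-2,1,1)$.
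\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
The space $R^*_\pi$ lies in even degrees, and $\LJ(\pi)$ is a character up to sign. So Conjecture~\ref{conj:dat} would force $L$ and $N(\pi)$ to have the same Jordan type, contrary to Theorem~\ref{thm:intro}.

More generally, a subquotient that supports a nonempty direct sum of copies of $N(\pi)$ has dimension at least $n$. It is then all of $R^*_\pi$, and there is only one copy. Since $N(\pi)$ has two Jordan blocks, Lemma~\ref{lem:blocks} excludes this.

It remains to check when the hypotheses can be met. If $\ell\nmid q(q^2-1)$, then $e\geq 3$, and every $n=2+em$ with $m\geq1$ is allowed. Now fix $F$ and $n\geq 5$. Zsigmondy's theorem \cite{zs} gives a prime $\ell$ modulo which $q$ has order $n-2$, except when $q=2$ and $n-2=6$. In that case we take $\ell=7$, for which $e=3$.
\end{proof}

\end{document}
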